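\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{ex}[thm]{\bf Example}

\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\charge}{charge}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}

\begin{document}
\title[Energy functions and Kottwitz--Viehmann varieties]
{Energy functions and components of Kottwitz--Viehmann varieties}
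\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the charge of a tableau is the colength of the lattice spanned by the eigenvectors of a generic matrix over $\C[[t]]$ attached to the tableau. For every regular semisimple element of $GL_n(\C((t)))$, this invariant grades the components of the Kottwitz--Viehmann variety, and the generating function is a Kostka--Foulkes polynomial. For split elements of a reductive group of any type, the local energies on the crystal give the edge lengths of the moment polytopes of the components.
\end{abstract}

\maketitle

\section{Introduction}
The Kostka--Foulkes polynomial $K_{\lambda\mu}(q)$ refines the multiplicity of the weight $\mu$ in the irreducible $\gl_n$-module of highest weight $\lambda$. Lascoux and Sch\"utzenberger \cite{LS} expressed it as the generating function of tableaux by charge, and Nakayashiki and Yamada \cite{NY} recognized charge as an energy function. Kwon and Park \cite{KP} carried the energy function over to the Fock spaces of Howe duality. On the way they wrote charge as a sum, over the positive roots, of local energies $\min\{\varepsilon_i,\varphi_i\}$ read along a Weyl group orbit in the crystal. Their construction is combinatorial, and they asked what it means.

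Weight multiplicities also count irreducible components. Let $\cO=\C[[t]]$ and $F=\C((t))$. For a regular semisimple $\gamma\in GL_n(F)$, the {\it Kottwitz--Viehmann variety} $X_\gamma^\lambda$ \cite{KV} consists of the lattices $L\subset F^n$ such that $\gamma L$ is in relative position $\lambda$ to $L$. Let $\mu$ be the smallest integral dominant weight which dominates the Newton point of $\gamma$. Chi \cite{Chi} conjectured, for every reductive group, that the centralizer of $\gamma$ has $K_{\lambda\mu}(1)$ orbits on the components of $X_\gamma^\lambda$, and he proved this for split $\gamma$. For the later proofs see He \cite{He} and Shimada \cite{Shi}.

In this paper we show that the energy function is a geometric invariant of these components. Let $R$ be the maximal order of the algebra $F[\gamma]$, let $L_R$ be the largest $R$-submodule of $L$, and put
\[
\delta(L)=\dim_\C L/L_R .
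\]
When $\gamma$ is diagonalizable over $F$, the lattice $L_R$ is just the span of the eigenvectors of $\gamma$ in $L$. Our main result (Theorem \ref{Thm:main}) is that for {\it every} regular semisimple $\gamma$, however ramified,
\begin{equation}\label{Eq:intro}
\sum_{Z}q^{\delta(Z)}=q^{\,\delta_\gamma-n(\mu)}K_{\lambda\mu}(q).
\end{equation}
Here $Z$ runs over the top-dimensional components of $X_\gamma^\lambda$ modulo the centralizer, $\delta(Z)$ is the generic value of $\delta$ on $Z$, and $\delta_\gamma$ is the $\delta$-invariant of the spectral curve. As a consequence, the components of an affine Springer fiber in the affine flag variety of $GL_N$, counted with this statistic, give the Betti numbers of an ordinary Springer fiber (Corollary \ref{Cor:Iwahori}). This refines the counts of components by Tsai \cite{Ts} in type $A$ and by Kivinen and Tsai \cite{KT}.

The proof has two ingredients. The first holds in all types. For split $\gamma$ the components are labelled by a weight space of a crystal. We show that reordering the eigenvalues of $\gamma$ acts on the labels by Kashiwara's Weyl group action, and that it translates the component by the local energy (Theorem \ref{Thm:polytope}). This determines the moment polytope of each component. For $GL_n$ the sum of Kwon and Park then computes $\delta$ (Theorem \ref{Thm:split}). The second ingredient removes the assumption that $\gamma$ is split. We identify the components with families of ideals of $\C[[t,z]]$ which are defined without reference to $\gamma$. We then prove that the characteristic polynomials for which a given family occurs are those in one ideal $\prod_j(z,t^{\kappa_j})$, for a partition $\kappa$ (Theorem \ref{Thm:atom}). This also gives a geometric model for the atoms of Lascoux \cite{La}.

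Other geometric descriptions of charge are known. Patimo \cite{Pa} obtained it from wall crossing for hyperbolic localization, and Lam and Pylyavskyy \cite{LP} gave a tropical formula for the energy. We use the reduction to Mirkovi\'c--Vilonen cycles from \cite{GHKR,Chi}, and the passage from lattices to ideals familiar from compactified Jacobians (cf.~\cite{ORS}). Theorem \ref{Thm:polytope} is close in spirit to the Weyl group action on geometric crystals \cite{BK} and to the role of the $\varepsilon_i$ in \cite{XZ}.

We should state the limits of these results. Formula \eqref{Eq:intro} is proved only for $GL_n$, and the charge formulas of \cite{LS,KP} are used in its proof. The meaning we give to the energy function is geometric; we do not treat the quantum affine superalgebras proposed in \cite{KP}.

Section 2 collects the results that we quote. Section 3 treats split elements. In Section 4 we state and prove the main theorem.

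\section{Crystals and the affine Grassmannian}

\subsection{Charge and local energy}
Let $\Z^n_+$ be the set of weakly decreasing sequences of $n$ integers. We write $\geq$ for the dominance order, and put $n(\lambda)=\sum_i(i-1)\lambda_i$. The polynomials $K_{\lambda\mu}(q)$ (cf.~\cite{Mac}) are extended to $\Z^n_+$ by invariance under adding $(1^n)$ to both indices.

Let $B(\lambda)$ be the crystal of highest weight $\lambda$ for a reductive group, and let $B(\lambda)_\mu$ be its set of elements of weight $\mu$. The Weyl group acts on $B(\lambda)$ by operators $S_w$, where $S_i=S_{s_i}$ reverses each $i$-string \cite{Kas}. We call
\[
h_i(b)=\min\{\varepsilon_i(b),\varphi_i(b)\}
\]
the {\it local energy} of $b$ at $i$. For $GL_n$ the elements of $B(\lambda)$ are tableaux. Charge is extended from the tableaux of dominant weight so as to be constant on Weyl group orbits.

\begin{thm}[\cite{LS}, {\cite[Theorem 3.2]{KP}}]\label{Thm:KP}
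For $\lambda,\mu\in\Z_+^n$, we have $K_{\lambda\mu}(q)=\sum_{b\in B(\lambda)_\mu}q^{\charge(b)}$. For every $b\in B(\lambda)$, we have
\[
\charge(b)=\sum_{1\leq i<j\leq n}h_i(S_{i+1}S_{i+2}\cdots S_{j-1}b).
\]
\end{thm}

\subsection{Mirkovi\'c--Vilonen cycles}
Let $G$ be a connected complex reductive group with simply connected derived group. Fix a Borel subgroup $TU$, with Weyl group $W$, simple roots $\alpha_i$ and root subgroups $x_\alpha$. Let $\dot w\in G(\C)$ denote a representative of $w\in W$. In $\Gr=G(F)/G(\cO)$ we put
\[
\Gr^\lambda=G(\cO)t^\lambda G(\cO)/G(\cO),\qquad \Omega_\mu=U(F)t^\mu G(\cO)/G(\cO),
\]
for coweights $\lambda,\mu$ with $\lambda$ dominant. The sets $\Omega_\mu=t^\mu\Omega_0$ partition $\Gr$. From now on $B(\lambda)$ is a crystal for the Langlands dual group.

For a simple root $\alpha_i$, let $P=MU_P$ be the corresponding standard parabolic subgroup of semisimple rank one. Let $\pi:\Gr\to\Gr_M$ be the map of sets sending $umG(\cO)$ to $mM(\cO)$, for $u\in U_P(F)$ and $m\in M(F)$.

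\begin{thm}[\cite{MV}, {\cite[Proposition 3.1, Theorem 3.1]{BG}}]\label{Thm:BG}
The irreducible components of $\Omega_\mu\cap\Gr^\lambda$ can be labelled as $V_b$ $(b\in B(\lambda)_\mu)$ so that the following holds. Given $b$ and $i$, put $\xi=\wt(b)+\varepsilon_i(b)\alpha_i^\vee$. Then there is an irreducible component $C$ of $\pi^{-1}(\Gr_M^{\xi})\cap \Gr^\lambda$ such that $C\cap\Omega_{\wt(b')}$ is a dense subset of $V_{b'}$ for every $b'$ in the $i$-string of $b$.
\end{thm}

The component $C$ is stable under the connected group $P(\cO)$. In particular $\pi(C)=\Gr_M^\xi$.

\subsection{Kottwitz--Viehmann varieties}
For a regular semisimple $\gamma\in G(F)$, let
\[
X_\gamma^\lambda=\{\,gG(\cO)\in\Gr\mid g^{-1}\gamma g\in G(\cO)t^\lambda G(\cO)\,\},
\]
with its reduced structure. The centralizer of $\gamma$ in $G(F)$ acts on it. Of the known results on its components, we need only the split case.

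\begin{thm}[\cite{Chi}]\label{Thm:Chi}
Let $\gamma\in t^\mu T(\cO)$ be regular, with $B(\lambda)_\mu\neq\emptyset$. Then $X_\gamma^\lambda$ is locally of finite type and equidimensional of dimension $\langle\rho,\lambda\rangle+\frac12\sum_\alpha\val(1-\alpha(\gamma))$, where $\alpha$ runs over all roots and $\rho$ is half the sum of the positive ones. The group $T(F)$ has exactly $|B(\lambda)_\mu|$ orbits on its irreducible components.
\end{thm}

\section{Split elements and local energy}

\subsection{The polytope of a component}
Let $\gamma\in t^\mu T(\cO)$ be regular, where $\mu$ need not be dominant. For a root $\alpha$ put
\[
r_\alpha=\val(1-\alpha(\gamma))-\min\{0,\langle\alpha,\mu\rangle\}\geq 0 .
\]
All $r_\alpha$ vanish if $\gamma=t^\mu c$ with $c\in T(\C)$ regular.

Let $Y=U(F)\gamma\cap G(\cO)t^\lambda G(\cO)$. Since $\gamma$ is regular, the map $u\mapsto u^{-1}\gamma u$ is an isomorphism $U\to U\gamma$ of varieties over $F$. So we have two maps
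\[
\Omega_\mu\cap\Gr^\lambda\ \xleftarrow{\ p\ }\ Y\ \xrightarrow{\ p'\ }\ X_\gamma^\lambda\cap\Omega_0,
\qquad p(x)=xG(\cO),\quad p'(u^{-1}\gamma u)=uG(\cO).
\]
Both are torsors under the pro-unipotent group $U(\cO)$, which acts by right multiplication for $p$ and by conjugation for $p'$. Hence both induce bijections on irreducible components. In particular $X_\gamma^\lambda$ is empty if $B(\lambda)_\mu$ is. For $b\in B(\lambda)_\mu$, we define $Z_b(\gamma)$ to be the closure of $p'(p^{-1}(V_b))$ in $X_\gamma^\lambda$.

\begin{lem}\label{Lem:reps}
The $Z_b(\gamma)$ $(b\in B(\lambda)_\mu)$ are irreducible components of $X_\gamma^\lambda$, and they form a set of representatives for the $T(F)$-orbits.
\end{lem}
\pf The variety $X_\gamma^\lambda$ is the disjoint union of the translates $t^\eta(X_\gamma^\lambda\cap\Omega_0)$. So every orbit of components contains some $Z_b(\gamma)$. By Theorem \ref{Thm:Chi} there are as many orbits as labels $b$.
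\qed\vskip 2mm

For $w\in W$, there is a unique coweight $\eta_w(b)$ such that a dense open subset of $Z_b(\gamma)$ lies in $t^{\eta_w(b)}\dot w\,\Omega_0$. We have $\eta_1(b)=0$. The convex hull of the $\eta_w(b)$ is the moment polytope of the closure of $Z_b(\gamma)$ in $\Gr$ (cf.~\cite{Kam}).

\begin{thm}\label{Thm:polytope}
For $b\in B(\lambda)_\mu$, $w\in W$ and a simple reflection $s_i$, we have
\begin{align}
Z_b(\gamma)&=t^{\eta_w(b)}\,\dot w\, Z_{S_{w^{-1}}b}(\dot w^{-1}\gamma\dot w),\label{Eq:move}\\
\eta_{ws_i}(b)&=\eta_w(b)-\big(h_i(S_{w^{-1}}b)+r_{w\alpha_i}\big)\,w\alpha_i^\vee .\label{Eq:edge}
\end{align}
\end{thm}
\pf Put $\alpha=\alpha_i$, $\gamma'=\dot s_i^{-1}\gamma\dot s_i$ and $e=h_i(b)+r_\alpha$. It is enough to show that
\begin{equation}\label{Eq:reflection}
Z_b(\gamma)=t^{-e\alpha^\vee}\dot s_i\,Z_{S_ib}(\gamma').
\end{equation}
Indeed, if \eqref{Eq:move} holds for $w$, then \eqref{Eq:reflection} applied to $\dot w^{-1}\gamma\dot w$ and $S_{w^{-1}}b$ gives both \eqref{Eq:edge} and the case $ws_i$ of \eqref{Eq:move}.

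Let $\xi$ and $C$ be as in Theorem \ref{Thm:BG}, and put
\[
\Theta=\{\,gG(\cO)\mid g\in P(F),\ g^{-1}\gamma g\,G(\cO)\in C\,\}\subset X_\gamma^\lambda .
\]
The condition does not depend on the choice of $g\in P(F)$, because $C$ is $P(\cO)$-stable. The set $\Theta$ is $T(F)$-stable, and $\Theta\cap\Omega_0=p'(p^{-1}(C\cap\Omega_\mu))$ is dense in $Z_b(\gamma)$. The same construction for $\gamma'$, with the same $C$, gives $\Theta'=\dot s_i^{-1}\Theta$. Since $S_ib$ is the element of weight $s_i\mu$ in the $i$-string of $b$, the set $\Theta'\cap\Omega_0$ is dense in $Z_{S_ib}(\gamma')$.

Write $u\in U(F)$ as $u=u_0x_\alpha(a)$ with $u_0\in U_P(F)$ and $a\in F$. Then
\[
\pi\big(u^{-1}\gamma u\,G(\cO)\big)=x_\alpha(y)\,t^\mu M(\cO),\qquad y=(\alpha(\gamma)-1)a .
\]
Put $j_0=\max\{0,-\langle\alpha,\mu\rangle\}$. The Smith normal form of a triangular $2\times 2$ matrix shows that this point lies in $\Gr_M^{\mu+j\alpha^\vee}$ with $j=\max\{j_0,-\val y\}$. We have $\val y=\val a+r_\alpha-j_0$ and $\varepsilon_i(b)=j_0+h_i(b)$. So the point lies in $\Gr_M^\xi$ if and only if
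\begin{equation}\label{Eq:rankone}
\max\{0,-\val a-r_\alpha\}=h_i(b).
\end{equation}
Since $\pi(C)=\Gr_M^\xi$, the values of $a$ which occur on $\Theta\cap\Omega_0$ are exactly those satisfying \eqref{Eq:rankone}. Thus $\val a\geq -e$ there, and equality occurs. Let $\Theta^\circ\subset\Theta\cap\Omega_0$ be the nonempty open subset where $\val a=-e$ if $e>0$, and the whole set if $e=0$.

For $\val a=-e<0$, the identity
\[
\begin{pmatrix}1&a\\0&1\end{pmatrix}=
\begin{pmatrix}1&0\\a^{-1}&1\end{pmatrix}
\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}
\begin{pmatrix}a^{-1}&1\\-1&0\end{pmatrix}
\]
gives $uG(\cO)=u_0x_{-\alpha}(a^{-1})t^{-e\alpha^\vee}G(\cO)$. For $e=0$ we have $uG(\cO)=u_0G(\cO)$. In both cases $uG(\cO)\in t^{-e\alpha^\vee}\dot s_i\Omega_0$, since $\dot s_iU\dot s_i^{-1}$ contains $U_P$ and the image of $x_{-\alpha}$. Therefore
\[
\Theta^\circ\subset\Theta\cap t^{-e\alpha^\vee}\dot s_i\Omega_0=t^{-e\alpha^\vee}\dot s_i(\Theta'\cap\Omega_0).
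\]
Taking closures gives one inclusion in \eqref{Eq:reflection}. Both sides are irreducible components of $X_\gamma^\lambda$ by Lemma \ref{Lem:reps}, so they are equal.
\qed\vskip 2mm

The fact that the polytope closes up is a Yang--Baxter equation for the local energy, valid in every type.

\begin{cor}
The maps $(b,\eta)\mapsto(S_ib,\ s_i\eta+h_i(b)\alpha_i^\vee)$ define an action of $W$ on the set of pairs consisting of an element of $B(\lambda)$ and a coweight.
\end{cor}
\pf Choose $\gamma\in t^{\wt(b)}T(\C)$ with all $r_\alpha=0$. By \eqref{Eq:edge}, applying the maps for $i_1,\ldots,i_l$ in this order sends $(b,\eta)$ to $(S_{w^{-1}}b,\ w^{-1}(\eta+\eta_w(b)))$, where $w=s_{i_1}\cdots s_{i_l}$. This depends only on $w$.
\qed

\subsection{The lattice of eigenvectors}
From now on $G=GL_n$, and we identify $gG(\cO)$ with the lattice $L=g\cO^n$. For a regular semisimple $\gamma$, let $E=F[\gamma]$, and let $R$ be the integral closure of $\cO$ in $E$. The centralizer of $\gamma$ is $E^\times$. Let $L_R$ be the largest $R$-submodule of $L$, and put $\delta(L)=\dim_\C L/L_R$. This function is constructible and $E^\times$-invariant. We write $\delta(Z)$ for its generic value on an irreducible variety $Z$.

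\begin{thm}\label{Thm:split}
Let $\gamma\in t^\mu T(\cO)$ be a regular diagonal matrix. For $b\in B(\lambda)_\mu$, we have
\[
\delta(Z_b(\gamma))=\charge(b)+\sum_{\alpha>0}r_\alpha .
\]
\end{thm}
\pf Let $v_1,\ldots,v_n$ be the standard basis of $F^n$. Let $L$ be a generic point of $Z_b(\gamma)$, and write $L\cap Fv_j=t^{a_j}\cO v_j$. Then $L_R=\bigoplus_jt^{a_j}\cO v_j$. Since $L\in\Omega_0$ has the same volume as $\cO^n$, we get $\delta(L)=\sum_ja_j$.

Fix $j$, and let $w=s_{j-1}s_{j-2}\cdots s_1$, so that $w(1)=j$. We have $L=ut^{\eta_w(b)}\cO^n$ for some $u\in\dot wU(F)\dot w^{-1}$, and $u$ fixes $v_j$. Hence $a_j$ is the $j$th coordinate of $\eta_w(b)$. We compute it by \eqref{Eq:edge} along the given word for $w$. Since $s_{j-1}\cdots s_{i+1}\alpha_i=\epsilon_i-\epsilon_j$, we obtain
\[
a_j=\sum_{i<j}\big(h_i(S_{i+1}\cdots S_{j-1}b)+r_{\epsilon_i-\epsilon_j}\big).
\]
Now sum over $j$ and apply Theorem \ref{Thm:KP}.
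\qed

\begin{ex}{\rm
(1) Let $\lambda=(2,1,0)$ and $\gamma=t\,{\rm diag}(c_1,c_2,c_3)$, with distinct $c_j\in\C^\times$. The two components have generic points
\[
\langle v_1,\ v_2+at^{-1}v_1,\ v_3+a't^{-1}v_1\rangle,\qquad
\langle v_1,\ v_2,\ v_3+t^{-1}(av_1+a'v_2)\rangle ,
\]
where $a,a'\in\C^\times$. The sequence $(a_1,a_2,a_3)$ is $(0,1,1)$ for the first and $(0,0,1)$ for the second. This matches $K_{(2,1),(1,1,1)}(q)=q^2+q$.

(2) Let ${\bf T}$ be an $n$-tuple of parabolically semistandard tableaux of level one, for any pair of alphabets, and let $b\in B(\lambda)_\mu$ be its recording tableau. By \cite[Section 4]{KP}, its local energies are ${\mathsf H}_i({\bf T})=-h_i(b)$, the $i$th combinatorial $R$-matrix acts on $b$ as $S_i$, and its energy is ${\mathsf D}({\bf T})=-\charge(b)$. Take $\gamma={\rm diag}(c_jt^{\mu_j})$ with distinct $c_j\in\C^\times$. By \eqref{Eq:reflection}, the $R$-matrix is the effect of exchanging two adjacent eigenvalues, and the component is then translated by ${\mathsf H}_i({\bf T})\alpha_i^\vee$. Theorem \ref{Thm:split} says that ${\mathsf D}({\bf T})=-\delta(Z_b(\gamma))$.
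}\end{ex}

\section{Arbitrary regular semisimple elements}

\subsection{The graded count of components}
Let $\gamma\in GL_n(F)$ be regular semisimple. Its {\it Newton point} $\nu=(\nu_1\geq\cdots\geq\nu_n)\in\mathbb{Q}^n$ lists the valuations of its eigenvalues. By Mazur's inequality, $X_\gamma^\lambda$ is empty unless $\lambda\geq\nu$ \cite{KV}. There is a smallest $\mu\in\Z_+^n$ with $\mu\geq\nu$. Indeed, the condition says that the convex integer sequence $(\mu_{i+1}+\cdots+\mu_n)_{0\leq i\leq n}$ lies below that of $\nu$, with the same end points, and such sequences are closed under taking maxima.

Let $\Lambda=\cO+\cO\gamma+\cdots+\cO\gamma^{n-1}$, and put
\[
\delta_\gamma=\dim_\C R/(R\cap\Lambda)-\dim_\C\Lambda/(R\cap\Lambda).
\]
If $\gamma$ is integral over $\cO$, then $\delta_\gamma=\dim_\C R/\cO[\gamma]$. The following is our main theorem. It is proved in Section \ref{Sec:proof}.

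\begin{thm}\label{Thm:main}
Let $\lambda\in\Z_+^n$ with $\lambda\geq\nu$. Then $\dim X_\gamma^\lambda=\delta_\gamma-n(\lambda)$, and
\[
\sum_Zq^{\delta(Z)}=q^{\,\delta_\gamma-n(\mu)}K_{\lambda\mu}(q),
\]
where $Z$ runs over the $E^\times$-orbits of irreducible components of this dimension.
\end{thm}

The dimension and the value at $q=1$ are known \cite{Chi,Shi}, but we use them only for split elements.

Exchanging the two coordinates on the spectral curve gives a statement about the usual affine Springer fibers. Let $y\in\gl_N(\C[[z]])$ be regular semisimple over $\C((z))$ and nilpotent modulo $z$. Let $\Fl_y$ be the variety of complete chains $L=L_0\supsetneq\cdots\supsetneq L_N=zL$ of $y$-stable $\C[[z]]$-lattices. Let $R$ be the normalization of $\C[[z]][y]$, and put $\delta_y=\dim_\C R/\C[[z]][y]$. Define $\delta$ on $\Fl_y$ as $\dim_\C L/L_R$. We write $\mathcal{B}_\lambda$ for the Springer fiber of a nilpotent matrix of Jordan type $\lambda$.

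\begin{cor}\label{Cor:Iwahori}
Let $\mu$ be the smallest Jordan type of $y$ on $L/zL$, as $L$ runs over the $y$-stable lattices. Then
\[
\sum_Zq^{\,\delta_y-\delta(Z)}=\sum_{i\geq0}\dim H^{2i}(\mathcal{B}_\mu,\C)\,q^i,
\]
where $Z$ runs over the top-dimensional components of $\Fl_y$ modulo the centralizer of $y$.
\end{cor}
\pf Adding a multiple of $z$ to $y$, we may assume that $\det y\neq 0$. By the Weierstrass preparation theorem, $\det(t-y)$ is a unit of $\C[[t,z]]$ times a distinguished separable polynomial $\chi\in\cO[z]$. Let $\gamma$ be its companion matrix. The $y$-stable lattices are the fractional ideals of $\C[[t,z]]/(\chi)$. Those on which the reduction of $y$ has Jordan type $\lambda$ form $X_\gamma^\lambda$. So the smallest type exists, and it is the weight $\mu$ of Theorem \ref{Thm:main}.

Over $X_\gamma^\lambda$, the variety $\Fl_y$ is a fiber bundle with fiber $\mathcal{B}_\lambda$. This fiber has pure dimension $n(\lambda)$, and its components are canonically labelled by the $f^\lambda$ standard tableaux of shape $\lambda$ \cite{Sp}. By Theorem \ref{Thm:main}, every nonempty such bundle has dimension $\delta_\gamma=\delta_y$, and the left-hand side equals $\sum_\lambda f^\lambda q^{n(\mu)}K_{\lambda\mu}(q^{-1})$. This is the Poincar\'e polynomial of $\mathcal{B}_\mu$ (see \cite{GP}).
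\qed

\subsection{Families of ideals}
Let $A=\C[[t,z]]$. For a partition $\tau$, write $\cO_\tau=\bigoplus_i\cO/t^{\tau_i}\cO$. Let $\cH^d_\tau$ be the locally closed subvariety of the punctual Hilbert scheme formed by the ideals $I\subset A$ such that
\[
\dim_\C A/I=d,\qquad \ker(z:A/I\to A/I)\cong\cO_\tau .
\]

\begin{lem}\label{Lem:dim}
We have $\dim\cH^d_\tau\leq d-|\tau|-n(\tau)$.
\end{lem}
\pf Consider the stratum where $A/I$ is isomorphic to a fixed $\C[z]$-module $V$. It is the image, under $(x,v)\mapsto{\rm Ann}(v)$, of the following set of pairs. The element $x\in\End_{\C[z]}(V)$, by which $t$ acts, is nilpotent and has Jordan type $\tau$ on $\ker z$, and $v$ generates $V$ under $x$ and $z$. The fibers are free orbits of ${\rm Aut}_{\C[z]}(V)$. So it is enough to show that the condition on $x|_{\ker z}$ has codimension at least $m+n(\tau)$ in $\End_{\C[z]}(V)$, where $m=|\tau|$.

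Restriction to $\ker z$ maps $\End_{\C[z]}(V)$ onto the parabolic subalgebra $\mathfrak{p}\subset\gl_m$ which stabilizes the subspaces $\ker z\cap z^iV$. Let $\mathfrak{b}\subset\mathfrak{p}$ be a Borel subalgebra, and let $\mathbb{O}$ be the nilpotent orbit of type $\tau$. Then $\dim(\mathbb{O}\cap\mathfrak{b})=\frac12\dim\mathbb{O}=\binom m2-n(\tau)$ by \cite{Sp}. Every element of $\mathfrak{p}$ is conjugate into $\mathfrak{b}$ under the parabolic subgroup. Hence
\[
\dim(\mathbb{O}\cap\mathfrak{p})\leq\dim\mathfrak{p}-\binom{m+1}2+\binom m2-n(\tau)=\dim\mathfrak{p}-m-n(\tau),
\]
as required.
\qed\vskip 2mm

For the rest of the paper, $\lambda$ is a partition of $N\geq1$, and $\lambda^-=(\lambda_2,\lambda_3,\ldots)$. Note that $|\lambda^-|+n(\lambda^-)=n(\lambda)$. For $I\in\cH^d_{\lambda^-}$ we put
\[
\fa(I)=zI+t^{\lambda_1}I .
\]

\begin{lem}\label{Lem:type}
Let $I\in\cH^d_\tau$, and let $\chi\in A$ satisfy $\val\chi(t,0)=N$.
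\begin{itemize}
\item[(1)] If $\chi\in I$ and $I/(zI+\chi A)\cong\cO_\lambda$, then $|\tau|+n(\tau)\geq n(\lambda)$, with equality only for $\tau=\lambda^-$.
\item[(2)] Suppose that $\tau=\lambda^-$. Then $\fa(I)$ has colength $d+N$, and its image in $A/zA=\cO$ is $t^N\cO$. The hypothesis of {\rm (1)} holds if and only if $\chi\in\fa(I)$.
\end{itemize}
\end{lem}
\pf Put $Q=I/zI$. The kernel and the cokernel of $z$ on $A/I$ have the same dimension, so the image of $I$ in $\cO$ is $t^{|\tau|}\cO$. Multiplication by $z$ identifies the kernel with $(I\cap zA)/zI$. Thus we have an exact sequence of $\cO$-modules
\[
0\longrightarrow\cO_\tau\longrightarrow Q\longrightarrow t^{|\tau|}\cO\longrightarrow0 .
\]
If $\chi\in I$, then its class $\bar\chi\in Q$ is not torsion, and $I/(zI+\chi A)=Q/\cO\bar\chi$.

(1) The module $\cO_\tau$ embeds in $Q/\cO\bar\chi\cong\cO_\lambda$ with cyclic quotient. So $\lambda/\tau$ is a horizontal strip \cite[Chapter II]{Mac}, and $\tau_i\geq\lambda_{i+1}$ for all $i$. The assertion follows from $|\tau|+n(\tau)=\sum_ii\tau_i$.

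(2) Since $\lambda_1\geq\tau_1$, the submodule $t^{\lambda_1}Q$ maps isomorphically onto $t^N\cO$, and $Q/t^{\lambda_1}Q\cong\cO_\lambda$. This proves the first sentence. If $\chi\in\fa(I)$, then $\bar\chi$ generates $t^{\lambda_1}Q$, and so $Q/\cO\bar\chi\cong\cO_\lambda$. Conversely, if $Q/\cO\bar\chi\cong\cO_\lambda$, then $t^{\lambda_1}Q\subset\cO\bar\chi$. Both have colength $N$ in $Q$, so they are equal.
\qed\vskip 2mm

For an irreducible component $\Xi$ of $\cH^d_{\lambda^-}$, put $d(\Xi)=d$ and
\[
\fa(\Xi)=\bigcap_{I\in\Xi}\fa(I).
\]
Since $\fa(I)$ has constant colength, the condition $f\in\fa(I)$ is closed in $I$. So it suffices to intersect over a dense subset of $\Xi$. The ideal $\fa(\Xi)$ contains $(t,z)^{d+N}$. The torus $(\C^\times)^2$ which rescales $t$ and $z$ is connected, so it preserves $\Xi$. Therefore {\it $\fa(\Xi)$ is a monomial ideal}.

Let $\Sigma(\lambda)$ be the set of all components $\Xi$, for all $d$, such that
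\[
\dim\Xi=d(\Xi)-n(\lambda),\qquad t^N\in\fa(\Xi).
\]

\begin{prop}\label{Prop:ideals}
Let $\chi\in\cO[z]$ be monic and separable of degree $n$, with $\chi\equiv z^n \bmod t$ and $\val\chi(t,0)=N$. Let $\gamma$ be multiplication by $z$ on $E=F[z]/(\chi)$, so that $\Lambda=A/\chi A$. Put
\[
\fc=\{\,f\in E\mid \Tr_{E/F}(fR/\chi')\subset\cO\,\},\qquad \chi'=\partial\chi/\partial z .
\]
\begin{itemize}
\item[(1)] If $\Xi\in\Sigma(\lambda)$ and $\chi\in\fa(\Xi)$, then $\fc\subset I/\chi A$ for generic $I\in\Xi$.
\item[(2)] We have $\dim X_\gamma^\lambda\leq\delta_\gamma-n(\lambda)$. The $E^\times$-orbits of components $Z$ of dimension $\delta_\gamma-n(\lambda)$ are in bijection with the $\Xi\in\Sigma(\lambda)$ such that $\chi\in\fa(\Xi)$. Under this bijection $\delta(Z)=\delta_\gamma-d(\Xi)$.
\end{itemize}
\end{prop}
\pf Here $X=X_\gamma^\lambda$ is the set of lattices $L\subset E$ with $zL\subset L$ and $L/zL\cong\cO_\lambda$. Let $L^\vee$ be the dual of $L$ for the form $\Tr_{E/F}(fg/\chi')$. Then $\Lambda^\vee=\Lambda$ by Euler's lemma, $\fc=R^\vee\subset\Lambda$, and $L_R=(RL^\vee)^\vee$. In particular $\delta(L)=\dim_\C RL^\vee/L^\vee$.

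{\it Step 1.} Put
\[
X_d=\{\,L\in X\mid RL^\vee=R,\ \delta(L)=\delta_\gamma-d\,\},\qquad H_d=\{\,L\in X_d\mid 1\in L^\vee\,\}.
\]
If $L\in X_d$, then $L^\vee$ lies in none of the finitely many maximal ideals of $R$, so it contains a unit $u$ of $R$. Hence $\fc\subset u\Lambda\subset L^\vee\subset R$, and so $0\leq d\leq\delta_\gamma$ and $\fc\subset L\subset R$. Choose $k\geq1$ with $t^kR\subset\fc$. Then $R^\times$ acts on $X_d$ through the connected group $\Gamma=(R/t^kR)^\times$.

The variety $X$ is the disjoint union of the translates of the $X_d$ by $E^\times/R^\times$. So the $E^\times$-orbits of top-dimensional components of $X$ correspond to the top-dimensional components of $\bigsqcup_dX_d$.

Consider the vector bundle over $X_d$ with fiber $L^\vee/t^kR$. The map $(u,L)\mapsto(u^{-1}L,u)$ identifies $\Gamma\times H_d$ with its open subset of units, which meets every fiber. The fibers have codimension $\delta_\gamma-d$ in $R/t^kR$. So the components of $X_d$ correspond to those of $H_d$, and their dimensions are larger by $\delta_\gamma-d$.

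{\it Step 2.} Writing $L=I/\chi A$, we identify $H_d$ with the set of ideals $I\subset A$ of colength $d$ such that
\[
\chi\in I,\qquad I/(zI+\chi A)\cong\cO_\lambda,\qquad \fc\subset I/\chi A .
\]
By Lemmas \ref{Lem:dim} and \ref{Lem:type}(1), we have $\dim H_d\leq d-n(\lambda)$. Hence
\begin{equation}\label{Eq:bound}
\dim X_d\leq\delta_\gamma-n(\lambda)\quad\text{for all }d .
\end{equation}
Moreover, a component of $H_d$ of dimension $d-n(\lambda)$ lies generically in $\cH^d_{\lambda^-}$, where it is dense in a component $\Xi$. By Lemma \ref{Lem:type}(2), the components $\Xi$ which arise are exactly those of dimension $d-n(\lambda)$ such that $\chi\in\fa(\Xi)$ and $\fc\subset I/\chi A$ for generic $I\in\Xi$. Since $\fa(\Xi)$ is monomial, $\chi\in\fa(\Xi)$ implies $t^N\in\fa(\Xi)$. So (2) follows from (1).

{\it Step 3.} We prove (1). Let $d=d(\Xi)$. For $I\in\Xi$, the lattice $L=I/\chi A$ lies in $X$, and $\Lambda\subset L^\vee\subset t^{-d}\Lambda$. So there is $a\in R\cap E^\times$ such that $RL^\vee=a^{-1}R$ on a dense open subset $\Xi^\circ$. Put $e=\dim_\C R/aR$. We have to show that $e=0$.

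On $\Xi^\circ$ we have $\delta(L)=\delta_\gamma-d+e$, so there is a morphism
\[
\Gamma\times\Xi^\circ\longrightarrow X_{d-e},\qquad (u,L)\longmapsto(ua)^{-1}L .
\]
A point of the fiber over $L_1$ is determined by $u$, and it satisfies $ua\in L_1^\vee$ because $1\in L^\vee$. This is a linear condition on $u$, of codimension
\[
\dim_\C(aR+L_1^\vee)/L_1^\vee=(\delta_\gamma-d+e)-\dim_\C R/(aR+L_1^\vee).
\]
Suppose that $e>0$. Since $L_1^\vee$ contains a unit, we have $\dim_\C R/(aR+L_1^\vee)<e$, and the codimension exceeds $\delta_\gamma-d$. Then \eqref{Eq:bound} gives $\dim\Xi<d-n(\lambda)$, a contradiction.
\qed\vskip 2mm

For a partition $\kappa$, let
\[
\fa_\kappa=\prod_j(z,t^{\kappa_j})=\big(\,z^it^{\kappa_{i+1}+\kappa_{i+2}+\cdots}\mid i\geq0\,\big)\subset A .
\]
The next theorem is the reason why fractional slopes are rounded in Theorem \ref{Thm:main}. The family $\Xi$ does not depend on $\chi$, so we are free to test it on a generic curve in $\fa(\Xi)$.

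\begin{thm}\label{Thm:atom}
For each $\Xi\in\Sigma(\lambda)$, there is a partition $\kappa(\Xi)$ of $N$ such that $\fa(\Xi)=\fa_{\kappa(\Xi)}$.
\end{thm}
\pf Let $m_i$ be the least $j$ with $z^it^j\in\fa(\Xi)$. Then $m_0=N$ by Lemma \ref{Lem:type}(2). Let $\ell$ be the least $i$ with $m_i=0$. Let $\psi$ be the largest convex function on $[0,\ell]$ with $\psi(i)\leq m_i$ for all $i$. Consider
\[
\chi=\sum_{i=0}^{\ell}c_it^{m_i}z^i\in\fa(\Xi),
\]
where $c_\ell=1$ and the other $c_i\in\C$ are generic.

Let $\theta$ be a root of $\chi$ in the field of Puiseux series. Put $s=\val\theta$ and $m=\min_i(m_i+is)$. The leading coefficient of $\theta$ is a nonzero root of the polynomial $\sum_{m_i+is=m}c_iY^i$. Since the $c_i$ are generic, this root is simple. Hence $\val(\theta\chi'(\theta))=m$. In particular $\chi$ is separable, and Proposition \ref{Prop:ideals} applies to it.

For $1\leq i\leq\ell$, put $f_i=z^{i-1}t^{\lfloor\psi(i)\rfloor}$. The affine function $i\mapsto m-is$ lies below $\psi$, so
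\[
\val\frac{f_i(\theta)}{\chi'(\theta)}=\lfloor\psi(i)\rfloor+is-m>-1
\]
for every root $\theta$. It follows that each element of $\Tr_{E/F}(f_iR/\chi')$ has valuation greater than $-1$, and so lies in $\cO$. That is, $f_i\in\fc$. By Proposition \ref{Prop:ideals}(1), we have $f_i\in I$ for generic $I\in\Xi$. Hence $zf_i\in\fa(\Xi)$, and
\[
m_i\leq\lfloor\psi(i)\rfloor\leq\psi(i)\leq m_i .
\]
So the sequence $m_0,\ldots,m_\ell$ is convex, and $\kappa_i=m_{i-1}-m_i$ defines the required partition.
\qed\vskip 2mm

Let $\chi$ be as in Proposition \ref{Prop:ideals}, with Newton point $\nu$. Its Newton polygon is the largest convex function below the valuations of its coefficients, and it takes the value $\nu_{i+1}+\cdots+\nu_n$ at $i$. Therefore, for a partition $\kappa$ of $N$,
\begin{equation}\label{Eq:Newton}
\chi\in\fa_\kappa\iff\kappa\geq\nu .
\end{equation}

\begin{cor}\label{Cor:atoms}
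For partitions $\lambda$ and $\mu$ of $N$, we have
\[
q^{n(\mu)}K_{\lambda\mu}(q^{-1})=\sum_{\Xi\in\Sigma(\lambda),\ \kappa(\Xi)\geq\mu}q^{d(\Xi)} .
\]
\end{cor}
\pf Let $n$ be the length of $\mu$, and let $\gamma={\rm diag}(c_jt^{\mu_j})$ with distinct $c_j\in\C^\times$. All $r_\alpha$ vanish, and the Vandermonde determinant gives $\delta_\gamma=n(\mu)$. By Proposition \ref{Prop:ideals}(2), Theorem \ref{Thm:atom} and \eqref{Eq:Newton}, the right-hand side is the sum of $q^{n(\mu)-\delta(Z)}$ over the orbits of components of $X_\gamma^\lambda$ of dimension $n(\mu)-n(\lambda)$.

If $\lambda\not\geq\mu$, then $X_\gamma^\lambda$ is empty and both sides vanish. Otherwise all components have this dimension, by Theorem \ref{Thm:Chi}. The assertion then follows from Lemma \ref{Lem:reps} and Theorems \ref{Thm:split} and \ref{Thm:KP}.
\qed\vskip 2mm

Lascoux \cite{La} (see also \cite{Sh}) wrote the left-hand side as a sum, over $\kappa\geq\mu$, of polynomials which do not depend on $\mu$ and have non-negative coefficients. By M\"obius inversion, his polynomial for $\kappa$ counts the families $\Xi$ with $\fa(\Xi)=\fa_\kappa$ by their colength.

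\begin{ex}{\rm
Let $\lambda=(2,1)$. For $d\geq1$, the variety $\Xi_d=\cH^d_{(1)}$ consists of the ideals $(t-f(z),z^d)$ with $f(0)=0$. It is an affine space of dimension $d-1=d-n(\lambda)$. We have
\[
\fa(\Xi_1)=(z^2,zt,t^3)=\fa_{(2,1)},\qquad \fa(\Xi_2)=(z,t)^3=\fa_{(1,1,1)} .
\]
For $d\geq3$ we have $\fa(I)\subset(t-f(z),z^4)$, which does not contain $t^3$ if $f'(0)\neq0$. So $\Sigma(\lambda)=\{\Xi_1,\Xi_2\}$. Corollary \ref{Cor:atoms} gives $q$ for $\mu=(2,1)$, and $q+q^2$ for $\mu=(1,1,1)$.
}\end{ex}

\subsection{Proof of Theorem \ref{Thm:main}}\label{Sec:proof}
Replace $\gamma$ by $t\gamma$, and add $(1^n)$ to $\lambda$, $\mu$ and $\nu$. This changes neither $X_\gamma^\lambda$ nor the function $\delta$, and it adds $\binom n2$ to each of $\delta_\gamma$, $n(\lambda)$ and $n(\mu)$. So we may assume that $\lambda_n\geq1$. Then $\nu_n\geq\mu_n\geq1$, and the characteristic polynomial $\chi$ of $\gamma$ satisfies the assumptions of Proposition \ref{Prop:ideals} with $N=|\lambda|$.

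Let $\Xi\in\Sigma(\lambda)$. By Theorem \ref{Thm:atom} and \eqref{Eq:Newton}, we have $\chi\in\fa(\Xi)$ if and only if $\kappa(\Xi)\geq\nu$. A partition which dominates $\nu$ has at most $n$ parts. So, by the definition of $\mu$, the last condition is equivalent to $\kappa(\Xi)\geq\mu$. Now let $Z$ run over the orbits of components of dimension $\delta_\gamma-n(\lambda)$. Proposition \ref{Prop:ideals}(2) and Corollary \ref{Cor:atoms} give
\[
\sum_Zq^{\delta(Z)}=\sum_{\kappa(\Xi)\geq\mu}q^{\,\delta_\gamma-d(\Xi)}=q^{\,\delta_\gamma-n(\mu)}K_{\lambda\mu}(q).
\]
The right-hand side is nonzero because $\lambda\geq\mu$. Hence the bound on the dimension in Proposition \ref{Prop:ideals}(2) is attained, and the theorem is proved.
\qed

\end{document}
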